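\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dvol}{\mathrm{dvol}}

\title[Positivity of scattering operators for ACHE metrics]{A short proof of the positivity of scattering operators for ACHE metrics of Bergman type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F. Wang proved that for an ACHE metric of Bergman type with positive Webster scalar curvature at infinity, the renormalised scattering operators $P_{2\gamma}$, $\gamma\in(0,1)$, have positive $Q$-curvature, obey the maximum principle and have positive spectrum. We deduce all three statements from one pointwise inequality, which comes from one comparison with an explicit test function. The proof needs only nonnegative Webster scalar curvature and gives an explicit positive lower bound for $Q_{2\gamma}$.
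\end{abstract}

\maketitle

\section{Introduction}

The scattering operators of a real Poincar\'e-Einstein manifold are conformally covariant operators on its boundary \cite{GZ}, and their positivity is governed by the boundary scalar curvature. Lee \cite{Le} ruled out $L^2$-eigenvalues when this curvature is nonnegative. When it is positive, Guillarmou-Qing \cite{GQ} proved the positivity of the operators of order at most two. Case-Chang \cite{CC} approached such results through energy identities. Wang \cite{Wa} carried this theory over to \textit{asymptotically complex hyperbolic Einstein} (ACHE) metrics. Our aim is to simplify the proof of her main theorem.

We first recall the setting. Let $X$ be a compact complex manifold of complex dimension $n+1$, $n\geq 1$, with interior $\mathring X$ and strictly pseudoconvex boundary $M$. A metric of \textit{Bergman type} is a K\"ahler metric $g$ on $\mathring X$ with K\"ahler form
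$$
\omega=-\frac{\sqrt{-1}}{2}\partial\overline\partial\log(-\rho),
$$
where $\rho\in C^\infty(X)$ is a boundary defining function, negative in $\mathring X$. It is \textit{(approximate) ACHE} if $\rho$ solves the Monge-Amp\`ere equation in the sense of (A3) below. The function $\rho$ induces the contact form $\theta=\frac{\sqrt{-1}}{2}(\overline\partial\rho-\partial\rho)|_M$, whose Webster scalar curvature is denoted by $R_\theta$. With $S(s)$ the scattering operator of $g$ (see Section \ref{sec.scat}), one sets
$$
P_{2\gamma}=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}S\left(\frac{n+1+\gamma}{2}\right),
\qquad Q_{2\gamma}=P_{2\gamma}1 .
$$

\begin{theorem}\label{thm.1}
Let $g$ be an (approximate) ACHE metric of Bergman type with $Ric_g\geq-2(n+2)g$ and $R_\theta\geq0$. For $\gamma\in(0,1)$ put
$$
c_\gamma=2^{2\gamma}\,\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)}
\left(\frac{n+1-\gamma}{n+1+\gamma}\right)^2\Big(\max_X|\rho|\Big)^{-\gamma}.
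$$
Then $P_{2\gamma}$ is well defined, and
\begin{itemize}
\item[(a)] $Q_{2\gamma}\geq c_\gamma>0$;
\item[(b)] for real $f\in C^\infty(M)$, we have $f>0$ if $P_{2\gamma}f>0$, and $f\geq0$ if $P_{2\gamma}f\geq0$;
\item[(c)] the bottom of the spectrum of $P_{2\gamma}$ is at least $\min_MQ_{2\gamma}>0$. More precisely,
$$
\oint_M\bar fP_{2\gamma}f\;\theta\wedge(d\theta)^n\geq\oint_MQ_{2\gamma}|f|^2\,\theta\wedge(d\theta)^n
\qquad\text{for all } f\in C^\infty(M).
$$
\end{itemize}
\end{theorem}

For $R_\theta>0$, and without the constant $c_\gamma$, this is Theorem 1.2 of \cite{Wa}. For $R_\theta\geq0$, that paper obtains $Q_{2\gamma}\geq0$ and a weaker form of (b).

In \cite{Wa}, parts (a) and (b) are proved by comparing generalised eigenfunctions with $(-\rho)^{n+1-s}$, where $s=\frac{n+1+\gamma}{2}$, following \cite{Le} and \cite{GQ}. The comparison alone gives weak inequalities. To make them strict, a further term in the boundary expansion is computed from the Graham-Lee form of the Laplacian \cite{GL}. Part (c) is then obtained from the Heisenberg calculus, a continuity argument in $\gamma$, and an energy identity for the second K\"ahler form $\frac{\sqrt{-1}}2\partial\overline\partial\rho$.

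We compare instead with
$$
(-\rho)^{n+1-s}-\kappa(-\rho)^{s}.
$$
This is still a supersolution for an explicit $\kappa>0$, and its second term has exactly the order at which the scattering operator is read off. The comparison therefore gives directly
\begin{equation}\label{eq.pmp}
f(p)=\max_Mf\geq0\quad\Longrightarrow\quad P_{2\gamma}f(p)\geq c_\gamma f(p).
\end{equation}
Parts (a), (b) and (c) follow by applying (\ref{eq.pmp}) to $1$, $-f$ and $-(f-f(p))^2$ respectively. The boundary expansion of the Laplacian, the Heisenberg calculus, the continuity argument and the energy identity all drop out. Apart from textbook facts we quote two results, both also quoted in \cite{Wa}: the existence theorem that defines $S(s)$, and the local formula of Li-Luk \cite{LL} for the Webster curvature.

Several ingredients are borrowed. Like \cite{Wa}, we rely on the Bochner argument of Li-Wang \cite{LW} for the gradient of $\log(-\rho)$; we give it in full. Perturbing a barrier to gain strictness is the idea of Hopf's boundary lemma, a version of which was used for real scattering operators by Gonz\'alez-Qing \cite{GoQ}. Property (\ref{eq.pmp}) is the positive maximum principle of Markov semigroup theory. The pointwise inequality that we draw from it in (c) is of the type found by C\'ordoba-C\'ordoba \cite{CoC}, and proved for Dirichlet-to-Neumann maps via the maximum principle in \cite{CM} and \cite{CS}.

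Section 2 fixes the notation and states the quoted results. Section 3 proves Theorem \ref{thm.1}. Section 4 is a supplement, not used in that proof, which recovers the two energy extension formulae of \cite{Wa}.

\section{Geometric Setting}

Let $X$, $M$ and $\rho\in C^\infty(X)$ be as above, and write $x=-\rho$ and $m=n+1$. Our standing assumptions are:
\begin{itemize}
\item[\textbf{(A1)}] $M$ is smooth and strictly pseudoconvex.
\item[\textbf{(A2)}] $\phi=-\log x$ is strictly plurisubharmonic in $\mathring X$.
\end{itemize}
By (A2), $\phi$ has no local maximum, so every component of $X$ meets $M$. We may therefore take $X$ connected.

\subsection{ACH K\"ahler manifold}
In holomorphic coordinates $g_{i\bar j}=\frac12\phi_{i\bar j}$. We raise indices with the inverse $[\phi^{i\bar j}]$ of the complex Hessian $H(\phi)=[\phi_{i\bar j}]$. For real functions $h,k$ put
$$
\triangle_\phi h=-\phi^{i\bar j}h_{i\bar j},\qquad
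\langle dh,dk\rangle_\phi=\mathrm{Re}\,(\phi^{i\bar j}h_ik_{\bar j}),\qquad
|dh|_\phi^2=\langle dh,dh\rangle_\phi .
$$
With $d^c=\frac{\sqrt{-1}}2(\overline\partial-\partial)$ and $\dvol_\phi=(dd^c\phi)^m/m!$, Green's identity reads
\begin{equation}\label{eq.green}
d\big(h\,d^ck\wedge(dd^c\phi)^n\big)=n!\,\big(\langle dh,dk\rangle_\phi-h\triangle_\phi k\big)\,\dvol_\phi .
\end{equation}
Since $\rho_i=x\phi_i$ and $\rho_{i\bar j}=x(\phi_{i\bar j}-\phi_i\phi_{\bar j})$, we have
$$
J[\rho]:=-\det\begin{bmatrix}\rho&\rho_{\bar j}\\ \rho_i&\rho_{i\bar j}\end{bmatrix}=x^{m+1}\det H(\phi),
\qquad \det H(\rho)=x^m(1-|d\phi|_\phi^2)\det H(\phi).
$$
Hence
\begin{equation}\label{eq.I}
I:=e^\phi\big(1-|d\phi|^2_\phi\big)=\frac{\det H(\rho)}{J[\rho]}.
\end{equation}

\subsection{CR boundary}
The contact form is $\theta=d^c\rho|_M$, with Levi form $L_\theta=-\sqrt{-1}d\theta$. Its curvature is given by the following local formula.

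\begin{proposition}[Li-Luk \cite{LL}]\label{prop.LL}
Let $\{\rho=0\}$ be a strictly pseudoconvex hypersurface in an open subset of $\mathbb C^{n+1}$, with $\rho$ smooth and $J[\rho]>0$. For $(1,0)$-vectors $V,W$ tangent to it, the Webster Ricci curvature is
$$
\mathrm{Ric}_\theta(W,\overline V)=-\big(\partial\overline\partial\log J[\rho]\big)(W,\overline V)
+(n+1)\frac{\det H(\rho)}{J[\rho]}L_\theta(W,\overline V).
$$
\end{proposition}

\subsection{Scattering operators}\label{sec.scat}
Fix $\gamma\in(0,1)$ and put
$$
s=\frac{m+\gamma}2,\qquad a=m-s=\frac{m-\gamma}2>0,\qquad L=\triangle_\phi-as .
$$
The definition of $S(s)$ rests on the following result, which involves no curvature assumption. See \cite{EMM}, \cite{GS} and \cite{HPT}.

\begin{proposition}\label{prop.poisson}
Suppose that $as$ is not an $L^2$-eigenvalue of $\triangle_\phi$. Then for each $f\in C^\infty(M)$ the equation $Lu=0$ has exactly one solution of the form
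\begin{equation}\label{eq.u}
u=x^aU,\qquad U=F+x^\gamma G,\qquad F,G\in C^\infty(X),\quad F|_M=f .
\end{equation}
\end{proposition}

One defines $S(s)f=G|_M$. By uniqueness, $u$ and $S(s)f$ are real if $f$ is real, and we then take $F$ and $G$ real. Note the sign in
\begin{equation}\label{eq.P}
P_{2\gamma}=-\lambda_\gamma S(s),\qquad \lambda_\gamma=2^{2\gamma}\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)}>0 .
\end{equation}
We recall the standard proof that this operator is symmetric.

\begin{lemma}\label{lem.sym}
$P_{2\gamma}$ is symmetric with respect to $\theta\wedge(d\theta)^n$.
\end{lemma}
\begin{proof}
Let $u=x^aU$ and $\tilde u=x^a\tilde U$ be the solutions with real data $f$ and $\tilde f$. By (\ref{eq.green}), the form $(\tilde u\,d^cu-u\,d^c\tilde u)\wedge(dd^c\phi)^n$ is closed. Since $d^c\phi=d^c\rho/x$ and $2a-n=1-\gamma$, its restriction to a level set of $x$ is
\begin{equation}\label{eq.flux}
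x^{1-\gamma}(\tilde U\,d^cU-U\,d^c\tilde U)\wedge(dd^c\rho)^n .
\end{equation}
By (\ref{eq.u}), $x^{1-\gamma}d^cU$ is continuous on $X$ and restricts to $-\gamma(S(s)f)\theta$ on $M$. Stokes' theorem on $\{x\geq\epsilon\}$, with $\epsilon\to0$, gives $\oint_M(\tilde fS(s)f-fS(s)\tilde f)\,\theta\wedge(d\theta)^n=0$.
\end{proof}

\section{Nonnegative CR-Boundary}

From now on we add the remaining hypotheses of Theorem \ref{thm.1}:
\begin{itemize}
\item[\textbf{(A3)}] Each point of $M$ has a holomorphic chart in which $J[\rho]=1+\mathcal O(\rho^{n+2})$.
\item[\textbf{(A4)}] $Ric_g\geq-2(n+2)g$, that is, $E_{k\bar l}:=R_{k\bar l}+(n+2)\phi_{k\bar l}\geq0$.
\item[\textbf{(A5)}] $R_\theta\geq0$ on $M$.
\end{itemize}

\subsection{Preliminary Computation}
These hypotheses enter only through the next lemma, whose argument goes back to Li-Wang \cite{LW}.

\begin{lemma}\label{lem.I}
We have $I\geq\frac{1}{n(n+1)}\min_MR_\theta\geq0$ on $X$, and $\sigma(\triangle_\phi)\subset[m^2/4,\infty)$.
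\end{lemma}
\begin{proof}
By (\ref{eq.I}) and (A3), $I$ is smooth up to $M$ and $\partial\overline\partial\log J[\rho]$ vanishes on $M$. Taking the trace in Proposition \ref{prop.LL} gives $R_\theta=n(n+1)I|_M$.

Let $\nabla$ be the Levi-Civita connection of $g$, and consider the symmetric tensor $A_{ik}=\nabla_i\phi_k+\phi_i\phi_k$. Since $\phi$ is a K\"ahler potential, $\nabla_k\phi^i=\nabla^i\phi_k=\delta^i_k$. The Ricci identity then gives $\nabla^i\nabla_i\phi_k=R_{k\bar l}\phi^{\bar l}$. Therefore
\begin{align*}
\nabla_iI&=e^\phi\big((1-\phi_k\phi^k)\phi_i-\phi^k\nabla_i\phi_k-\phi_i\big)=-A_{ik}\,e^\phi\phi^k,\\
\nabla^iA_{ik}&=R_{k\bar l}\phi^{\bar l}+m\phi_k+\phi_k=E_{k\bar l}\phi^{\bar l}.
\end{align*}
Moreover $\nabla^i(e^\phi\phi^k)=e^\phi A^{ik}$, where $A^{ik}$ is the conjugate of $A$ with raised indices. By (A4),
$$
\triangle_\phi I=-\nabla^i\nabla_iI=e^\phi\big(E_{k\bar l}\phi^k\phi^{\bar l}+A_{ik}A^{ik}\big)\geq0 .
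$$
So $I$ attains its minimum on $M$, which proves the first claim.

In particular $|d\phi|_\phi\leq1$. As $\triangle_\phi\phi=-m$, (\ref{eq.green}) gives, for real $h\in C_c^\infty(\mathring X)$,
$$
m\|h\|_{L^2}^2=-2\int_Xh\langle dh,d\phi\rangle_\phi\,\dvol_\phi\leq2\|h\|_{L^2}\|dh\|_{L^2}.
$$
Since $g$ is complete, this is the second claim.
\end{proof}

Because $as=(m^2-\gamma^2)/4<m^2/4$, Proposition \ref{prop.poisson} applies and $P_{2\gamma}$ is well defined.

\subsection{Test Function}
For $t\in\mathbb R$, differentiating $x^t=e^{-t\phi}$ gives
$$
\triangle_\phi x^t=\big(tm-t^2|d\phi|^2_\phi\big)x^t=t(m-t)x^t+t^2Ix^{t+1}.
$$
Both $t=a$ and $t=s$ satisfy $t(m-t)=as$. Hence, with $\kappa=(a/s)^2(\max_Xx)^{-\gamma}$,
\begin{equation}\label{eq.test}
L(x^a-\kappa x^s)=Ix^{a+1}\big(a^2-\kappa s^2x^\gamma\big)\geq0 .
\end{equation}
By the product rule we also have, for real $h\in C^2(\mathring X)$,
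\begin{equation}\label{eq.conj}
x^{-a}L(x^ah)=\triangle_\phi h+2a\langle d\phi,dh\rangle_\phi+a^2xI\,h .
\end{equation}
The zeroth order coefficient is nonnegative, so the strong maximum principle \cite[Theorem 3.5]{GT} applies: if $L(x^ah)\geq0$ and $h$ attains a nonpositive minimum in $\mathring X$, then $h$ is constant.

\subsection{Scattering}

\begin{proposition}\label{prop.pmp}
If a real function $f\in C^\infty(M)$ attains a nonnegative maximum at $p$, then $P_{2\gamma}f(p)\geq c_\gamma f(p)$.
\end{proposition}
\begin{proof}
With $F,G$ as in (\ref{eq.u}), consider the continuous function
$$
h=f(p)(1-\kappa x^\gamma)-F-x^\gamma G
$$
on $X$. By (\ref{eq.test}), $L(x^ah)=f(p)L(x^a-\kappa x^s)\geq0$. On $M$ we have $h=f(p)-f\geq0$. The maximum principle for (\ref{eq.conj}) gives $h\geq0$ on $X$, that is,
$$
-G\geq\kappa f(p)+x^{-\gamma}\big(F-f(p)\big)\qquad\text{in }\mathring X .
$$
Approach $p$ along a smooth curve transverse to $M$. On this curve $F-f(p)=\mathcal O(x)$, so the last term tends to $0$ because $\gamma<1$. Thus $-S(s)f(p)\geq\kappa f(p)$. The claim follows from (\ref{eq.P}), since $c_\gamma=\lambda_\gamma\kappa$.
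\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.1}}]
(a) Apply Proposition \ref{prop.pmp} to $f=1$ at each point of $M$.

(b) Suppose $\min_Mf=f(p)\leq0$. Proposition \ref{prop.pmp} applied to $-f$ gives $P_{2\gamma}f(p)\leq c_\gamma f(p)$. This is impossible if $P_{2\gamma}f>0$, and it forces $f(p)=0$ if $P_{2\gamma}f\geq0$.

(c) Since $P_{2\gamma}$ is real and symmetric, we may assume that $f$ is real. For each $p\in M$, the function $-(f-f(p))^2$ attains its maximum $0$ at $p$. Applying Proposition \ref{prop.pmp} to it and expanding the square, we get
$$
2fP_{2\gamma}f\geq P_{2\gamma}(f^2)+Q_{2\gamma}f^2
$$
at $p$, hence everywhere on $M$. Now integrate. By Lemma \ref{lem.sym}, applied to $f^2$ and $1$, the two terms on the right have the same integral.
\end{proof}

\begin{remark}
As in \cite{Wa}, we have taken $\rho$ smooth up to $M$. The exact solution of $J[\rho]=1$ on a strictly pseudoconvex domain may contain logarithmic terms. It is nevertheless $C^2$ up to $M$, with the same $2$-jet along $M$ as a smooth approximate solution \cite{LM}, so Lemma \ref{lem.I} is unaffected. The rest of the proof uses only $F,G\in C^1(X)$. It therefore applies to the exact solution as well, whenever $S(s)$ is defined by (\ref{eq.u}) with such $F$ and $G$.
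\end{remark}

\section{Energy Identity}

The two formulae of \cite[Theorem 1.3]{Wa} follow from the computation in Lemma \ref{lem.sym} and the classical ground state substitution; compare \cite{CC}. Let $u=x^aU$ be the solution (\ref{eq.u}) with real data $f$, and let $w=x^aW$ be the one with data $1$. By the maximum principle for (\ref{eq.conj}), $W>0$ on $X$. Put $U'=u/w$ and $d_\gamma=\gamma/\lambda_\gamma$.

\begin{proposition}
Under (A1)-(A5),
\begin{align*}
\frac{d_\gamma}{n!}\oint_MfP_{2\gamma}f\;\theta\wedge(d\theta)^n
&=\int_Xx^{2a}\big(|dU|_\phi^2+a^2xIU^2\big)\,\dvol_\phi,\\
\frac{d_\gamma}{n!}\oint_M\big(fP_{2\gamma}f-Q_{2\gamma}f^2\big)\,\theta\wedge(d\theta)^n
&=\int_Xx^{2a}W^2|dU'|_\phi^2\,\dvol_\phi .
\end{align*}
\end{proposition}
\begin{proof}
Let $(b,\beta)$ be $(x^a,0)$ or $(w,Q_{2\gamma})$, and put $V=u/b$. Then $b\,d^cu-u\,d^cb=b^2d^cV$, so (\ref{eq.green}) and $Lu=0$ give
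$$
d\big(V(b\,d^cu-u\,d^cb)\wedge(dd^c\phi)^n\big)=n!\,\big(b^2|dV|^2_\phi+V^2\,bLb\big)\,\dvol_\phi .
$$
Here $Lx^a=a^2Ix^{a+1}$ and $Lw=0$, so the right side is nonnegative. Integrate over $\{x\geq\epsilon\}$ and let $\epsilon\to0$. By (\ref{eq.flux}) with $\tilde U=x^{-a}b$, the boundary term tends to $d_\gamma\oint_Mf(P_{2\gamma}f-\beta f)\,\theta\wedge(d\theta)^n$. Monotone convergence finishes the proof.
\end{proof}

\begin{remark}
If $R_\theta>0$, then $I>0$ and $H(\rho)$ is positive definite. Raise the indices of $\rho$ with its inverse $[\rho^{i\bar j}]$, and put $|d\rho|^2_\rho=\rho_i\rho^i$ and $\dvol_\rho=(dd^c\rho)^m/m!$. Taking the determinant and the inverse of $\phi_{i\bar j}=\rho_{i\bar j}/x+\rho_i\rho_{\bar j}/x^2$ gives $I^{-1}=|d\rho|_\rho^2-\rho$ and
$$
x^{2a}\,\dvol_\phi=\frac{x^{-\gamma}}{xI}\,\dvol_\rho,\qquad
\frac{\phi^{i\bar j}}{xI}=(|d\rho|^2_\rho-\rho)\rho^{i\bar j}-\rho^i\rho^{\bar j}.
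$$
Substituting these yields the formulae as written in \cite{Wa}, where the factorials are absorbed into the powers of two-forms.
\end{remark}

\end{document}
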